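\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\CS}{\mathit{CS}}
\newcommand{\CCZ}{\mathit{CCZ}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator*{\EE}{\mathbb{E}}
\DeclareMathOperator{\RE}{Re}

\title{Approximate Stabilizer Rank:\\ Beating the Extent by Merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard way to approximate $n$ copies of a magic state by a short sum of stabilizer states is random sampling. It needs $O(\xi^n)$ terms, where $\xi$ is the stabilizer extent. Bravyi and Gosset (2016) conjectured that this is optimal for the $T$ state, and the same bound has remained the best one known for the other standard qubit magic states. We show that the extent is not optimal in general. For the face state of Bravyi and Kitaev we lower the exponent from $0.3425$ to $0.3289$, and for the controlled-$S$ state from $0.6781$ to $0.6498$. This happens although every good approximation of these states has extent $\Omega(\xi^n)$. The conjecture for the $T$ state itself remains open.

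Our tool is merging, analogous to the merging that Ambainis, Filmus and Le~Gall introduced to explain why tensor powers help in fast matrix multiplication. We define an extent with merging, and prove that for Clifford magic states it equals the approximate stabilizer rank up to a constant factor. We give a simple criterion for merging to help, and bound what it can achieve from a fixed set of stabilizer states.
\end{abstract}

\section{Introduction}

How many stabilizer states does it take to approximate $n$ copies of a magic state? This number, the \emph{approximate stabilizer rank}, governs the running time of the leading classical algorithms for sampling from circuits with few non-Clifford gates. Bravyi, Smith and Smolin~\cite{BSS} introduced the exact rank. Bravyi and Gosset~\cite{BG} showed that a small error makes a large difference: $O(2^{0.2285n})$ terms are enough for the $T$ state. They conjectured that their bound is optimal.

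Bravyi, Browne, Calpin, Campbell, Gosset and Howard~\cite{BBC} turned this construction into a general method. They defined the \emph{stabilizer extent} $\xi(\psi)$, and showed that error $\delta$ can be achieved with $O(\xi(\psi)^n/\delta^2)$ terms. The case for optimality is strongest for \emph{Clifford magic states}, a class that contains the $T$ state, the face state $F$, and the states of the gates $\CS$ and $\CCZ$. For each of these four states, allowing an error does not reduce the exponential growth of the extent. For $T$, a matching lower bound is known when the terms are products of the two nearest stabilizer states~\cite{BBC}.

Later work on sampling improved the dependence on $\delta$~\cite{Seddon} and the prefactor~\cite{Kocia}, but not the exponent. Exact decompositions have improved too. The exponent $0.3963$ of Qassim, Pashayan and Gosset~\cite{QPG} was recently lowered to below $0.39$ for all single-qubit states~\cite{Recursive}, and to $3/8$ for the face state~\cite{Bevins}. These values are still larger than the exponent of the extent, which is $0.3425$ for the face state. Exponential lower bounds have also just been proved~\cite{LiuZhou,Labib}; for the exact rank the constant in~\cite{LiuZhou} is $1/384$.

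Does the extent give the true exponent for Clifford magic states of qubits? We show that it does not, already for one of the two magic states of Bravyi and Kitaev~\cite{BK}. To error $\delta$, the state $F^{\otimes n}$ needs only $O(2^{0.3289n}/\delta^2)$ terms, and $\CS^{\otimes n}$ needs only $O(2^{0.6498n}/\delta^2)$ terms. To our knowledge these are the first bounds below the extent for any of the four states. We do not settle the original conjecture about $T$, and Section~\ref{sec:limits} explains why our construction does not reach it.

\paragraph{Overview of our approach}
The extent of a state of at most three qubits is multiplicative. It therefore seems pointless to apply the sampling method to a power $\psi^{\otimes k}$ rather than to $\psi$. Ambainis, Filmus and Le~Gall~\cite{AFL} met the same puzzle in fast matrix multiplication, where the laser method gains from being applied to powers of a tensor although it takes high powers anyway. Their explanation is that inside a power several terms can be \emph{merged} and priced as one object. They defined a value that allows merging, showed that it accounts for all powers at once, and bounded it by a counting argument.

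We organize our results in the same three steps. A merged term is now a short sum of stabilizer states that is sampled as a unit. We pay for every state in it, but its contribution to the variance is its actual squared norm. Merging therefore helps when the states interfere destructively. In one copy of $F$ or $\CS$ the relevant overlaps have a positive real part, and nothing is gained. However, these overlaps are not real. Their phases add up in a tensor power, and after a few copies the interference becomes destructive.

Table~\ref{tab:main} lists the results.

\begin{table}[t]
\centering
\caption{Exponents, to base $2$, of the number of terms needed per copy. The first two numerical columns are upper bounds. The last is a limit on what merging can achieve in any tensor power, using the sets of stabilizer states listed in Theorem~\ref{thm:limits}. The limit for $T$ is due to~\cite{BBC}.}\label{tab:main}\vspace{2mm}
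\begin{tabular}{c|c|c|c|c|}
State & $\xi$ & Extent & With merging & Limit\\\hline
$F$ & $3-\sqrt3$ & $0.3425$ & $\mathbf{0.3289}$ & $0.1813$\\
$\CS$ & $8/5$ & $0.6781$ & $\mathbf{0.6498}$ & $0.5405$\\
$T$ & $4-2\sqrt2$ & $0.2285$ & $0.2285$ & $0.2284$\\
$\CCZ$ & $16/9$ & $0.8301$ & $0.8301$ & $0.8300$\\\hline
\end{tabular}
\end{table}

Several ingredients come from earlier work. Summing over a linear code and averaging over Clifford symmetries are ideas of~\cite{BG,BBC}. Pairing negatively correlated samples is the method of antithetic variates~\cite{HM}. The closest use of correlated samples in this area is by Kocia~\cite{Kocia}, who improved the prefactor for $T$. For qutrits it is known that counting terms can be cheaper than sampling them: Labib and Russo~\cite{LR} write two copies of the strange state with two terms whose squared $\ell_1$ norm is $3$.

\paragraph{Paper organization}
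Section~\ref{sec:summary} gives an informal account, and Section~\ref{sec:background} collects the facts that we need. The extent with merging is defined in Section~\ref{sec:merging}. The main theorem is proved in Section~\ref{sec:upper}, and the limitations in Section~\ref{sec:limits}. Section~\ref{sec:general} treats arbitrary single-qubit states, and Section~\ref{sec:discussion} lists open questions.

\section{Summary of results and techniques}\label{sec:summary}

\subsection{Sampling}
Suppose that $\psi=\sum_i c_is_i$, where the $s_i$ are stabilizer states whose phases are chosen so that $c_i>0$. Let $L=\sum_ic_i$. The random vector that equals $Ls_i$ with probability $c_i/L$ has mean $\psi$ and squared norm $L^2$. The average of $L^2/\delta^2$ independent samples is therefore within about $\delta$ of $\psi$. The extent is the least possible value of $L^2$.

For the face state, the best decomposition uses three states $r_0,r_1,r_2$ with equal weights. They are $\ket0$, $\ket+$ and $\ket{{+i}}$ up to phases. Their overlaps are $\gamma$ and $\bar\gamma$, where
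\[
\gamma=2^{-1/2}e^{i\pi/12}.
\]
One sample for $F^{\otimes n}$ is a product $r_{x_1}\otimes\dots\otimes r_{x_n}$ with uniformly random $x\in\Z_3^n$.

\subsection{Sampling with merging}
Cut the $n$ qubits into blocks of eight. In each block, replace the sample $r_x$ by the average
\[
\tfrac13\left(r_x+r_{x+\mathbf 1}+r_{x+2\cdot\mathbf 1}\right),
\]
where $\mathbf 1$ is the all-ones vector. The mean does not change, and each block multiplies the number of terms by $3$. If the three states were orthogonal, each block would divide the squared norm by $3$ and we would break even. In fact the squared norm of the average is
\[
\tfrac13\left(1+2\RE\gamma^8\right)=\tfrac13\cdot\tfrac{15}{16}.
\]
So every block saves a factor $15/16$, and the exponent drops from $0.3425$ to $0.3309$. Overlapping blocks do better.

\subsection{Our results}
We define the extent with merging $\Xi(\psi)$ by charging $\sqrt r\,\|\varphi\|$ for a merged term $\varphi$ of stabilizer rank $r$. This quantity bounds the approximate rank of every state (Theorem~\ref{thm:sampling}). For Clifford magic states it also bounds it from below (Theorem~\ref{thm:subsume}), so the true exponent is approached by merging larger and larger blocks.

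Merging beats a decomposition as soon as one of its overlaps is not a nonnegative real number (Theorem~\ref{thm:criterion}). Explicit blocks for $F$ and $\CS$ give the main result, Theorem~\ref{thm:main}. In the other direction, Theorem~\ref{thm:limits} bounds all blocks built from a fixed set of states. For $T$ and $\CCZ$ it shows that the nearest stabilizer states give no gain in any power.

\section{Background}\label{sec:background}

\paragraph{Notation}
Logarithms are to base $2$, and $\omega=e^{2\pi i/3}$. Inner products are antilinear in the first argument. A \emph{state} is a unit vector. Stabilizer states and Clifford unitaries may carry arbitrary global phases.

\subsection{Rank, extent and fidelity}
The \emph{stabilizer rank} $\chi(\varphi)$ of a vector $\varphi$ is the least number of stabilizer states whose span contains it. It is subadditive, submultiplicative under tensor products, and invariant under Clifford unitaries. For a state $\psi$ and $0<\delta<1$, the \emph{approximate stabilizer rank} is
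\[
\chi_\delta(\psi)=\min\{\chi(\varphi):\|\psi-\varphi\|\le\delta\}.
\]
The \emph{extent} $\xi(\varphi)$ is the minimum of $(\sum_i|c_i|)^2$ over all decompositions $\varphi=\sum_ic_is_i$ into stabilizer states. The \emph{stabilizer fidelity} $f(\psi)$ is the maximum of $|\ip\psi s|^2$ over stabilizer states $s$. We call $s$ a \emph{nearest state} of $\psi$ if $\ip\psi s=\sqrt{f(\psi)}$. Note that this fixes the phase of $s$.

We quote one result. It is used only to compare our bounds with the extent.

\begin{theorem}[\cite{BBC}]\label{thm:mult}
If $\psi$ is a state of at most three qubits, then $f(\psi^{\otimes n})=f(\psi)^n$ and $\xi(\psi^{\otimes n})=\xi(\psi)^n$.
\end{theorem}

\subsection{Clifford magic states}\label{sec:magic}
\begin{definition}
A state $\psi$ is a \emph{Clifford magic state} if $\proj\psi=\frac1{|Q|}\sum_{U\in Q}U$ for some finite group $Q$ of Clifford unitaries.
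\end{definition}

Tensor powers of Clifford magic states are again Clifford magic states. For every vector $\varphi$ with $\ip\psi\varphi\ne0$, the definition gives
\begin{equation}\label{eq:twirl}
\psi=\frac1{|Q|\,\ip\psi\varphi}\sum_{U\in Q}U\varphi .
\end{equation}
Taking for $\varphi$ a nearest state shows that $\xi(\psi)\le1/f(\psi)$. Conversely, $|\ip\psi\varphi|^2\le\xi(\varphi)f(\psi)$ for every $\varphi$. Hence $\xi(\psi)=1/f(\psi)$. If $\psi$ has at most three qubits, the same inequality and Theorem~\ref{thm:mult} give
\begin{equation}\label{eq:barrier}
\|\psi^{\otimes n}-\varphi\|\le\delta\quad\Longrightarrow\quad\xi(\varphi)\ge(1-\delta)^2\,\xi(\psi)^n .
\end{equation}
So the exponent cannot be improved by first replacing $\psi^{\otimes n}$ with a nearby vector of smaller extent.

We consider four examples. Three of them are
\[
T=\frac{\ket0+e^{i\pi/4}\ket1}{\sqrt2},\qquad
\CS=\frac12\sum_{x,y\in\{0,1\}}i^{xy}\ket{xy},\qquad
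\CCZ=\frac1{\sqrt8}\sum_{x,y,z\in\{0,1\}}(-1)^{xyz}\ket{xyz}.
\]
Each has the form $D\ket{+}^{\otimes k}$, where the diagonal gate $D$ conjugates Pauli operators into Clifford unitaries. We can take for $Q$ the conjugate by $D$ of the group generated by $X_1,\dots,X_k$.

The fourth is the \emph{face state} $F$, whose Bloch vector is $(1,1,1)/\sqrt3$. Let $F^\perp$ be orthogonal to it. The unitary $U=\proj F+\omega\proj{F^\perp}$ rotates the Bloch sphere by $2\pi/3$ about $(1,1,1)$. It permutes the coordinate axes, so it is a Clifford unitary, and we can take $Q=\{I,U,U^2\}$.

\begin{lemma}\label{lem:nearest}
The following hold.
\begin{enumerate}
\item $f(F)=\frac12(1+1/\sqrt3)$. Write $f=f(F)$. For a suitable phase of $F^\perp$, the nearest states of $F$ are
\[
r_k=\sqrt f\,F+\omega^k\sqrt{1-f}\,F^\perp\qquad(k\in\Z_3),
\]
and $\ip{r_k}{r_{k+1}}=\gamma=2^{-1/2}e^{i\pi/12}$.
\item $f(\CS)=5/8$. Suitable multiples of $\ket{++}$ and $\mathit{CZ}\ket{++}$ are nearest states, and their overlap is $(4-3i)/10$.
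\item $f(T)=\cos^2(\pi/8)$. There are two nearest states, and their overlap is $1/\sqrt2$.
\item $f(\CCZ)=9/16$. There are eight nearest states, and any two have overlap $1/2$.
\end{enumerate}
\end{lemma}

The proof is a direct calculation, given in the appendix.

\section{Merging}\label{sec:merging}

\begin{definition}
The \emph{extent with merging} of a state $\psi$ is
\[
\Xi(\psi)=\inf\Big(\sum_j\sqrt{\chi(\varphi_j)}\,\|\varphi_j\|\Big)^2,
\]
where the infimum is over all finite decompositions $\psi=\sum_j\varphi_j$ into nonzero vectors. We call the $\varphi_j$ \emph{merged terms}. We set $V(\psi)=\lim_{n\to\infty}\Xi(\psi^{\otimes n})^{1/n}$.
\end{definition}

\begin{lemma}\label{lem:basic}
We have $1\le\Xi(\psi)\le\xi(\psi)$ and $\Xi(\psi\otimes\psi')\le\Xi(\psi)\,\Xi(\psi')$. The limit $V(\psi)$ exists and equals $\inf_n\Xi(\psi^{\otimes n})^{1/n}$.
\end{lemma}
\begin{proof}
The lower bound is the triangle inequality. The upper bound comes from merged terms of rank one. The tensor product of two decompositions is a decomposition, and in it norms multiply and ranks at most multiply. The last claim is Fekete's lemma.
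\end{proof}

The factor $\sqrt{\chi(\varphi_j)}$ is the one that balances the number of terms against the variance.

\begin{theorem}\label{thm:sampling}
For every state $\psi$ and $0<\delta<1$ we have $\chi_\delta(\psi)\le4\,\Xi(\psi)/\delta^2$.
\end{theorem}
\begin{proof}
Fix a decomposition $\psi=\sum_j\varphi_j$. Put $\chi_j=\chi(\varphi_j)$ and
\[
S=\sum_j\sqrt{\chi_j}\,\|\varphi_j\|,\qquad K=\frac{2S}{\delta^2},\qquad q_j=\min\Big(1,\frac{K\|\varphi_j\|}{\sqrt{\chi_j}}\Big).
\]
Let $B_j\in\{0,1\}$ be independent with mean $q_j$, and let $\varphi=\sum_jB_j\varphi_j/q_j$. Then $\EE\varphi=\psi$, and
\[
\EE\|\varphi-\psi\|^2=\sum_{j:\,q_j<1}\Big(\frac1{q_j}-1\Big)\|\varphi_j\|^2\le\frac SK=\frac{\delta^2}2,
\qquad
\EE\chi(\varphi)\le\sum_jq_j\chi_j\le KS=\frac{2S^2}{\delta^2}.
\]
The nonnegative random variable $\|\varphi-\psi\|^2/\delta^2+\delta^2\chi(\varphi)/(4S^2)$ therefore has mean at most $1$. For some outcome it is at most $1$, and then $\|\varphi-\psi\|\le\delta$ and $\chi(\varphi)\le4S^2/\delta^2$. Now take the infimum over decompositions.
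\end{proof}

\subsection{Merging captures the approximate rank}

For a Clifford magic state it is enough to find one good merged term, since the symmetries supply the others.

\begin{definition}
A \emph{block of length $k$} for $\psi$ is a vector $\varphi$ with $\ip{\psi^{\otimes k}}\varphi\neq0$. Its \emph{cost} is
\[
\cost(\varphi)=\frac{\chi(\varphi)\,\|\varphi\|^2}{|\ip{\psi^{\otimes k}}\varphi|^2}.
\]
\end{definition}

\begin{lemma}\label{lem:block}
If $\psi$ is a Clifford magic state, then $\Xi(\psi^{\otimes k})$ is the infimum of the costs of the blocks of length $k$.
\end{lemma}
\begin{proof}
Write $\Psi=\psi^{\otimes k}$, and let $c$ be the infimum. For any block $\varphi$, apply~\eqref{eq:twirl} to $\Psi$. This gives $|Q|$ merged terms, each of rank $\chi(\varphi)$ and norm $\|\varphi\|/(|Q|\,|\ip\Psi\varphi|)$. Hence $\Xi(\Psi)\le\cost(\varphi)$.

Conversely, if $\Psi=\sum_j\varphi_j$ then
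\[
1\le\sum_j|\ip\Psi{\varphi_j}|\le c^{-1/2}\sum_j\sqrt{\chi(\varphi_j)}\,\|\varphi_j\|,
\]
and so $\Xi(\Psi)\ge c$.
\end{proof}

\begin{theorem}\label{thm:subsume}
If $\psi$ is a Clifford magic state and $0<\delta<1$, then for all $n$,
\[
(1-\delta^2)\,\Xi(\psi^{\otimes n})\le\chi_\delta(\psi^{\otimes n})\le\frac4{\delta^2}\,\Xi(\psi^{\otimes n}).
\]
In particular $\lim_n\chi_\delta(\psi^{\otimes n})^{1/n}=V(\psi)$ for every $\delta$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:sampling}. Suppose that $\|\psi^{\otimes n}-\varphi\|\le\delta$. The distance from $\psi^{\otimes n}$ to the line spanned by $\varphi$ is at most $\delta$, so
\begin{equation}\label{eq:line}
|\ip{\psi^{\otimes n}}\varphi|^2\ge(1-\delta^2)\|\varphi\|^2 .
\end{equation}
Thus $\cost(\varphi)\le\chi(\varphi)/(1-\delta^2)$, and Lemma~\ref{lem:block} gives the lower bound.
\end{proof}

\begin{corollary}\label{cor:block}
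If a Clifford magic state $\psi$ has a block of length $k$ and cost at most $c$, then $\chi_\delta(\psi^{\otimes n})=O(c^{n/k}/\delta^2)$. The implied constant does not depend on $n$ or $\delta$.
\end{corollary}
\begin{proof}
Lemmas~\ref{lem:basic} and~\ref{lem:block} give $\Xi(\psi^{\otimes n})\le c^{\lfloor n/k\rfloor}\xi(\psi)^k$ and $c\geq 1$. Apply Theorem~\ref{thm:sampling}.
\end{proof}

The corollary is constructive. Let $\varphi$ be the block, and suppose that $n=kN$. A tensor product of $N$ independent, uniformly random vectors $U\varphi/\ip{\psi^{\otimes k}}\varphi$ has mean $\psi^{\otimes n}$, has $\chi(\varphi)^N$ terms, and has squared norm $\nu=(\cost(\varphi)/\chi(\varphi))^N$. The average of $\lceil\nu/\delta^2\rceil$ such products has mean squared error at most $\delta^2$, and each of its terms can be written down in polynomial time. Such a list of terms is the input to the simulators of~\cite{BG,BBC}.

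\section{Upper bounds on the extent with merging}\label{sec:upper}

We first identify the source of the gain, and then construct blocks for $\CS$ and for $F$.

\subsection{When merging helps}

\begin{theorem}\label{thm:criterion}
Let $\psi=\sum_ic_is_i$ be a state, where $c_i>0$ and the $s_i$ are stabilizer states. If $\ip{s_1}{s_2}$ is not a nonnegative real number, then $V(\psi)<(\sum_ic_i)^2$.
\end{theorem}
\begin{proof}
Let $g=\ip{s_1}{s_2}$ and $L=\sum_ic_i$. We have $g\neq0$ and $0<|\arg g|\le\pi$. The least $k$ with $k|\arg g|>\pi/2$ satisfies $k|\arg g|\le\pi$, so $\RE g^k<0$.

Expand $\psi^{\otimes k}$. Its coefficients are positive and sum to $L^k$. Let $\mu=\min(c_1^k,c_2^k)$, remove $\mu$ from the coefficients of $s_1^{\otimes k}$ and $s_2^{\otimes k}$, and add the merged term $\varphi=\mu(s_1^{\otimes k}+s_2^{\otimes k})$. (If $\varphi=0$ it is omitted.) Its price is
\[
\sqrt{\chi(\varphi)}\,\|\varphi\|\le2\mu\sqrt{1+\RE g^k}<2\mu .
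\]
The remaining terms cost $L^k-2\mu$ in total. Hence $\Xi(\psi^{\otimes k})<L^{2k}$, and Lemma~\ref{lem:basic} completes the proof.
\end{proof}

\begin{corollary}
If a Clifford magic state $\psi$ has two nearest states whose overlap is not a nonnegative real number, then $V(\psi)<\xi(\psi)$.
\end{corollary}
\begin{proof}
Apply~\eqref{eq:twirl} to each of the two states, and average the two decompositions. The result contains both states, and has positive coefficients that sum to $f(\psi)^{-1/2}=\xi(\psi)^{1/2}$.
\end{proof}

By Lemma~\ref{lem:nearest}, this applies to $F$ and $\CS$.

\subsection{A block for the controlled-$S$ state}

\begin{lemma}\label{lem:cs}
The state $\CS$ has a block of length $3$ and cost at most $112/29$.
\end{lemma}
\begin{proof}
For $x\in\{0,1\}^6$ define the integer $j(x)=x_1x_2+x_3x_4+x_5x_6$. Then $\CS^{\otimes3}=\frac18\sum_xi^{j(x)}\ket x$. The values $j=0,1,2,3$ are taken $27,27,9,1$ times.

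Let $e_0$ be the sum of the $36$ vectors $\ket x$ with $j(x)$ even, and $e_1$ the sum of the other $28$. The vectors $e_0+e_1$ and $e_0-e_1$ are multiples of the stabilizer states $\ket{++}^{\otimes3}$ and $(\mathit{CZ}\ket{++})^{\otimes3}$. Therefore
\[
\varphi=\tfrac12e_0+\tfrac{13i}{14}e_1
\]
has rank at most $2$. We compute
\[
\|\varphi\|^2=\frac{36}4+28\cdot\frac{169}{196}=\frac{232}7,
\qquad
\ip{\CS^{\otimes3}}\varphi=\frac18\Big(\frac{27-9}2+(27-1)\frac{13}{14}\Big)=\frac{29}7 .
\]
Hence $\cost(\varphi)\le2\cdot\frac{232}7\cdot\frac{49}{841}=\frac{112}{29}$.
\end{proof}

\subsection{Blocks for the face state}

For $x\in\Z_3^k$ write $r_x=r_{x_1}\otimes\dots\otimes r_{x_k}$, and let $n_1(x)$ and $n_2(x)$ count the coordinates equal to $1$ and $2$. For a linear code $C\subseteq\Z_3^k$ define
\[
J(C)=\sum_{x\in C}\gamma^{n_1(x)}\bar\gamma^{\,n_2(x)} .
\]
This is a real number, since $C=-C$.

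\begin{lemma}\label{lem:code}
The vector $\varphi_C=\sum_{x\in C}r_x$ is a block of length $k$ for $F$, of cost at most $J(C)\,\xi(F)^k$.
\end{lemma}
\begin{proof}
We have $\chi(\varphi_C)\le|C|$ and $\ip{F^{\otimes k}}{\varphi_C}=|C|f(F)^{k/2}$. By Lemma~\ref{lem:nearest}, $\ip{r_x}{r_{x+y}}=\gamma^{n_1(y)}\bar\gamma^{\,n_2(y)}$. Hence $\|\varphi_C\|^2=|C|\,J(C)$.
\end{proof}

The repetition code of length $8$ has $J=15/16$; this is the example of Section~\ref{sec:summary}. The repetition code of length $9$ has the same value. We improve on both by letting several blocks of length $9$ overlap.

For $1\le t\le6$, define a code $C_t$ from the complete graph on $t$ vertices. A message assigns a value $m_v\in\Z_3$ to each vertex. Its codeword consists of $10-t$ copies of $m_v$ for each vertex $v$, and one coordinate $m_u+m_v$ for each edge $uv$. The encoding is injective, and the length is $k_t=t(10-t)+\binom t2$.

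\begin{lemma}\label{lem:graph}
We have $J(C_t)=\sum_{s=0}^t\binom tsA_s$, where
\[
(A_0,\dots,A_6)=\Big(1,\ -\frac1{2^4},\ \frac1{2^8},\ 0,\ \frac1{2^{12}},\ \frac{118}{2^{18}},\ \frac{1118}{2^{20}}\Big).
\]
In particular $k_6=39$ and $J(C_6)=724590/2^{20}$.
\end{lemma}
\begin{proof}
Consider a message with $a$ values equal to $1$ and $b$ values equal to $2$, and let $s=a+b$. A coordinate of the codeword equals $1$ in three cases: it is a copy of a vertex with value $1$, an edge with values $\{1,0\}$, or an edge with values $\{2,2\}$. So
\[
n_1=a(10-t)+a(t-s)+\binom b2=a(10-s)+\binom b2,
\]
and symmetrically $n_2=b(10-s)+\binom a2$. It follows that $n_1-n_2=\frac32(a-b)(7-s)$. The real part of $\gamma^{n_1}\bar\gamma^{\,n_2}$ is therefore
\[
2^{-w/2}\cos\frac{\pi(a-b)(7-s)}8,\qquad\text{where }w=s(10-s)+\binom a2+\binom b2 .
\]
This does not depend on $t$. Let $A_s$ be its sum over the $2^s$ messages with a fixed support of size $s$. Clearly $A_0=1$. Grouping the messages by increasing $|a-b|$, we find
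\begin{align*}
A_1&=-2\cdot2^{-5}, &
A_2&=2\cdot2^{-8}-2\cdot2^{-9},\\
A_3&=0+0, &
A_4&=6\cdot2^{-13}-8\cdot2^{-14}+0,\\
A_5&=20\cdot2^{-15}-10\cdot2^{-16}-2\cdot2^{-18}, &
A_6&=20\cdot2^{-15}+30\cdot2^{-16}+0-2\cdot2^{-20}.
\end{align*}
These are the stated values. Finally,
\[
2^{20}J(C_6)=1048576-393216+61440+0+3840+2832+1118=724590 .\qedhere
\]
\end{proof}

\subsection{Numerical calculations}

By Lemma~\ref{lem:code} and Corollary~\ref{cor:block}, the code $C_t$ gives the exponent
\[
\log\xi(F)+\frac{\log J(C_t)}{k_t},\qquad\text{where }\log\xi(F)=\log(3-\sqrt3)=0.342497\ldots
\]
Table~\ref{tab:face} lists the values. They improve as the merged terms become wider.

\begin{table}[h]
\centering
\caption{Exponents for the face state obtained from the codes $C_t$, rounded up.}\label{tab:face}\vspace{2mm}
\begin{tabular}{c|c|c|c|c|c|c|}
$t$&$1$&$2$&$3$&$4$&$5$&$6$\\\hline
Length&$9$&$17$&$24$&$30$&$35$&$39$\\
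Exponent&$0.3322$&$0.3316$&$0.3309$&$0.3302$&$0.3295$&$0.3289$\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
For all $n\ge1$ and $0<\delta<1$,
\[
\chi_\delta(F^{\otimes n})=O\big(2^{0.3289n}/\delta^2\big)
\qquad\text{and}\qquad
\chi_\delta(\CS^{\otimes n})=O\big(2^{0.6498n}/\delta^2\big),
\]
with absolute implied constants. For fixed $\delta$, both bounds are exponentially smaller than the extent of every vector within distance $\delta$ of the state.
\end{theorem}
\begin{proof}
For $F$, we have $\log\xi(F)<0.34250$ and $\frac1{39}\log(724590/2^{20})<-0.01367$. The sum is less than $0.3289$. For $\CS$, we have $\frac13\log(112/29)<0.6498$. The bounds now follow from Corollary~\ref{cor:block}, using Lemmas~\ref{lem:code} and~\ref{lem:graph} for $F$ and Lemma~\ref{lem:cs} for $\CS$.

The last claim follows from~\eqref{eq:barrier}, because $\log\xi(F)>0.3424$ and $\log\xi(\CS)=\log(8/5)>0.6780$.
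\end{proof}

\section{Limitations of merging}\label{sec:limits}

By Theorem~\ref{thm:subsume}, a lower bound for unrestricted merging is the same as a lower bound on the approximate rank. We consider instead merged terms built from a fixed set $\mathcal S$ of stabilizer states of one copy. The following counting argument covers all tensor powers at once. It extends the restricted lower bound for $T$ in~\cite{BBC}.

\begin{lemma}\label{lem:count}
Let $m_o$ be vectors and $w_o$ be scalars, indexed by a finite set $O$, such that $\sum_o\proj{m_o}\preceq I$ and $\psi=\sum_ow_om_o$. Put
\[
\kappa=\max_{s\in\mathcal S}\ \sum_{o:\,\ip{m_o}s\ne0}|w_o|^2 .
\]
If $\varphi$ is a linear combination of $R$ tensor products of $k$ states from $\mathcal S$, then
\[
|\ip{\psi^{\otimes k}}\varphi|^2\le R\,\kappa^k\,\|\varphi\|^2 .
\]
\end{lemma}
\begin{proof}
For $o\in O^k$ let $m_o=\bigotimes_jm_{o_j}$ and $w_o=\prod_jw_{o_j}$. Then $\psi^{\otimes k}=\sum_ow_om_o$ and $\sum_o|\ip{m_o}\varphi|^2\le\|\varphi\|^2$.

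Let $P$ be the set of $o\in O^k$ such that $m_o$ has nonzero overlap with at least one of the $R$ products. Each product accounts for at most $\kappa^k$ of the sum $\sum_{o\in P}|w_o|^2$, so this sum is at most $R\kappa^k$. We have $\ip{\psi^{\otimes k}}\varphi=\sum_{o\in P}\bar w_o\ip{m_o}\varphi$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

Thus such a block, charged for its $R$ terms, costs at least $\kappa^{-k}$. By~\eqref{eq:line}, an approximation of this form with error $\delta$ needs $R\ge(1-\delta^2)\kappa^{-k}$.

\begin{theorem}\label{thm:limits}
Lemma~\ref{lem:count} holds with the following values.
\begin{enumerate}
\item For $\psi\in\{T,\CCZ\}$ and $\mathcal S$ the set of nearest states, $\kappa^{-1}=\xi(\psi)$.
\item For $\psi=F$ and $\mathcal S=\{r_0,r_1,r_2\}$, $\kappa^{-1}=2-\sqrt3/2$.
\item For $\psi=\CS$ and $\mathcal S=\{\ket{++},\mathit{CZ}\ket{++}\}$, $\kappa^{-1}=16/11$.
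\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{lem:nearest}, the nearest states $s_1,\dots,s_d$ have a common overlap $g\in(0,1)$, and $d$ is the dimension of the space. Their Gram matrix is nonsingular, so they form a basis. Let $s_1^*,\dots,s_d^*$ be the dual basis, and write $f=f(\psi)$. Then $\psi=\sqrt f\sum_js_j^*$. For $1\le j\le d$ take
\[
m_j=\sqrt{1-g}\,s_j^*,\qquad w_j=\sqrt{f(1-g)},\qquad m_0=\sqrt g\sum_js_j^*,\qquad w_0=\sqrt{fg}.
\]
Clearly $\sum_ow_om_o=\psi$. For $\varphi=\sum_j\alpha_js_j$ we have
\[
\sum_o|\ip{m_o}\varphi|^2=(1-g)\sum_j|\alpha_j|^2+g\Big|\sum_j\alpha_j\Big|^2=\|\varphi\|^2 .
\]
The state $s_j$ overlaps only $m_j$ and $m_0$, so $\kappa=f$.

(2) Write $f=f(F)$ and $\tau=(1-f)/f=2-\sqrt3$. For $j\in\Z_3$ take
\[
m_j=\frac{\sqrt{1-f}\,F-\omega^j\sqrt f\,F^\perp}{\sqrt{3f}},\qquad m_*=\sqrt{1-\tau}\,F .
\]
The four projectors sum to $I$. Also $\ip{m_j}{r_j}=0$ and $\sum_jm_j=\sqrt{3\tau}\,F$. Let $\lambda=1/(1+\tau/2)$, and take $w_j=\lambda\sqrt{3\tau}/2$ and $w_*=\lambda\sqrt{1-\tau}$. Then $\sum_ow_om_o=F$, and $\kappa=2w_0^2+w_*^2=\lambda$.

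(3) Let $e=(\ket{00}+\ket{01}+\ket{10})/\sqrt3$ and $e'=\ket{11}$. Then $\CS=(\sqrt3e+ie')/2$, and the two states of $\mathcal S$ are $(\sqrt3e\pm e')/2$. Take
\[
m_0=\sqrt{2/3}\,e,\qquad w_0=\frac3{4\sqrt2},\qquad m_\pm=\frac{e\pm\sqrt3\,e'}{\sqrt6},\qquad w_\pm=\frac{3\pm2i}{4\sqrt2}.
\]
The three projectors sum to $\proj e+\proj{e'}$, and $\sum_ow_om_o=\CS$. Each state of $\mathcal S$ is orthogonal to one of $m_\pm$, so $\kappa=\frac9{32}+\frac{13}{32}=\frac{11}{16}$.
\end{proof}

\section{Generalizations}\label{sec:general}

Theorems~\ref{thm:sampling} and~\ref{thm:criterion} do not use any symmetry. They show that the gain from merging is typical for single-qubit states.

\begin{theorem}
If all three coordinates of the Bloch vector of a single-qubit state $\psi$ are nonzero, then $V(\psi)<\xi(\psi)$. Consequently $\chi_\delta(\psi^{\otimes n})=O(c^n/\delta^2)$ for some $c<\xi(\psi)$, uniformly in $\delta$.
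\end{theorem}
\begin{proof}
Take a decomposition $\psi=\sum_ic_is_i$ that attains the extent, in which $c_i>0$ and no two $s_i$ are proportional. It has at least two terms. By Theorem~\ref{thm:criterion}, it suffices to show that some overlap is not real. Suppose that all of them are real.

Assume first that two of the states, say $s_1$ and $s_2$, are not orthogonal. After applying a Clifford unitary, $s_1=\ket0$ and $s_2=\pm\ket+$. Every $s_i$ has real overlaps with these two states, and so has real amplitudes. Then $\psi$ has real amplitudes too, and one of its Bloch coordinates vanishes. This is a contradiction.

Otherwise the decomposition consists of two orthogonal states. After applying a Clifford unitary it reads $\psi=\alpha\ket0+\beta e^{i\theta}\ket1$, with $\alpha,\beta>0$ and $|\theta|\le\pi/4$. Splitting off the term $\epsilon\sqrt2\ket+$ changes the $\ell_1$ norm by $\epsilon(\sqrt2-1-\cos\theta)+O(\epsilon^2)$. This is negative for small $\epsilon>0$, which contradicts optimality.

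The consequence follows from Theorem~\ref{thm:sampling}.
\end{proof}

For a general state and constant $\delta$, discarding atypical terms may already beat the extent. By~\eqref{eq:barrier} this is impossible for $F$ and $\CS$, which is why we concentrated on them.

Section~\ref{sec:merging} and Theorem~\ref{thm:criterion} use only that stabilizer states are closed under tensor products and under the symmetries in $Q$. They hold without change for qudits.

\section{Discussion}\label{sec:discussion}

The extent does not determine the exponent of the approximate stabilizer rank, even for Clifford magic states of one qubit. The quantity that does is the extent with merging.

The conjecture of Bravyi and Gosset for $T$ remains open, and so does its analogue for $\CCZ$. Theorem~\ref{thm:limits} shows that a counterexample must use terms other than products of nearest states. Theorem~\ref{thm:main} shows that a proof must use more about these two states than their Clifford symmetry and their fidelity. The positivity of the overlaps in Lemma~\ref{lem:nearest} is a natural candidate.

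We do not expect our exponents for $F$ and $\CS$ to be optimal. A concrete problem is to determine the infimum of $J(C)^{1/k}$ over ternary linear codes $C$ of length $k$. Another is whether the exact rank of $F^{\otimes n}$, whose exponent is at most $3/8$~\cite{Bevins}, also grows more slowly than the extent.

Finally, our blocks have extent larger than their rank. The normalized block of length $8$ has rank at most $3$, and its overlap with $F^{\otimes8}$ shows that its extent is at least $16/5$. Sinha and Lovitz~\cite{SL} proved that rank $r$ implies extent $2^{O(\sqrt{r\log r})}$. Good blocks for $T$ would be states with a gap of this kind, so understanding such gaps is one route to the conjecture.

\appendix

\section{Proofs of results from Section~\ref{sec:background}}

We use the normal form of Dehaene and De~Moor~\cite{DD}. Up to a global phase, the stabilizer states are the vectors $|A|^{-1/2}\sum_{x\in A}i^{\ell(x)}(-1)^{q(x)}\ket x$. Here $A$ is an affine subspace of $\mathbb F_2^k$, the function $\ell$ is linear with values in $\{0,1\}$, and $q$ is a polynomial of degree at most $2$.

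\begin{proof}[Proof of Lemma~\ref{lem:nearest}]
(1) Single-qubit states with Bloch vectors $u$ and $v$ have squared overlap $(1+u\cdot v)/2$. So $f=\frac12(1+1/\sqrt3)$, and it is attained by the three positive coordinate axes. Let $r_0$ be the multiple of $\ket0$ that has positive overlap with $F$, and choose the phase of $F^\perp$ so that $r_0$ has the stated form. The other two nearest states are $r_k=U^kr_0$. Finally,
\[
\ip{r_k}{r_{k+1}}=f+\omega(1-f)=\frac{\sqrt3+1}4+\frac{\sqrt3-1}4\,i=2^{-1/2}e^{i\pi/12}.
\]

(2) A stabilizer state with $|A|\le2$ has squared overlap at most $1/2$ with $\CS$. If $|A|=4$, the overlap is a quarter of a sum of four fourth roots of unity, up to a global phase. The product of these roots is $\pm i$, so they are not all equal, and the squared modulus of their sum is at most $10$. The states $\ket{++}$ and $\mathit{CZ}\ket{++}$ have overlaps $(3-i)/4$ and $(3+i)/4$ with $\CS$, so $f(\CS)=5/8$. Multiplying them by $(3+i)/\sqrt{10}$ and $(3-i)/\sqrt{10}$ gives nearest states, whose overlap is $\frac12\cdot\frac{(3-i)^2}{10}=\frac{4-3i}{10}$.

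(3) The Bloch vector of $T$ is $(1,1,0)/\sqrt2$. The nearest states are $e^{i\pi/8}\ket+$ and $e^{-i\pi/8}\ket{{+i}}$. Each has overlap $\cos(\pi/8)$ with $T$, and their overlap is $e^{-i\pi/4}(1+i)/2=1/\sqrt2$.

(4) A stabilizer state with $|A|\le4$ has squared overlap at most $1/2$ with $\CCZ$. If $|A|=8$ and $\ell\ne0$, the overlap is an eighth of a sum of four real and four imaginary units, so its squared modulus is again at most $1/2$. If $|A|=8$ and $\ell=0$, the function $q+xyz$ is not constant, so the overlap has modulus at most $6/8$. Equality holds exactly when $q+xyz$ or its complement is the indicator of one point. Each of the eight point indicators has this form. The nearest states are therefore obtained from $\CCZ$ by negating one amplitude. Any two of them differ in two amplitudes, and so have overlap $1/2$.
\end{proof}

\end{document}
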